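\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfF}{\mathsf{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of Vinzant's Conjecture on Phase Retrieval Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

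\begin{document}

\begin{abstract}
Consider phase retrieval in $\bbC^M$ from $4M-5$ independent complex Gaussian measurements. Z.~Li recently showed that injectivity holds with probability less than $1$ for every $M\ge2$, and with probability $O(M^{-1})$ as $M\to\infty$, which settled a conjecture of Vinzant. We give a short, self-contained proof of both statements. We keep Li's planting strategy, but plant two real Gaussian columns. The planted law is then a mixture of Gaussians, and its second moment is controlled by one explicit inequality for $2\times2$ determinants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{s:intro}

A matrix $A\in\bbC^{N\times M}$ assigns to a signal $x\in\bbC^M$ the vector $|Ax|$ formed by the moduli of the entries of $Ax$. These data do not change when $x$ is multiplied by a scalar of modulus one. We call $A$ \emph{injective for phase retrieval}, or simply \emph{injective}, if this is the only ambiguity: $|Ax|=|Ay|$ forces $y=e^{\ii\omega}x$ for some real $\omega$.

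Bandeira, Cahill, Mixon and Nelson \cite{BCMN} proposed $N=4M-4$ as the threshold for injectivity. Conca, Edidin, Hering and Vinzant \cite{CEHV} proved that generic matrices with this many rows are injective. Fewer rows can suffice, however. Vinzant \cite{Vin} constructed an injective $11\times4$ matrix, and Kim \cite{Kim} has recently given a $19\times6$ example. Vinzant predicted that such examples are atypical, in the following sense (see \cite[Conjecture~19]{BDLNR}).

\begin{conj}\label{conj:main}
For $M\ge2$ and $N=4M-5$, denote by $p_M$ the probability that an $N\times M$ matrix with independent standard complex Gaussian entries is injective. Then
\begin{enumerate}
\item[(1)] $p_M<1$ for every $M$;
\item[(2)] $p_M\to0$ as $M\to\infty$.
\end{enumerate}
\end{conj}

Li \cite{Li} established the conjecture through the two theorems below. Our purpose is to give them a simpler proof. The first one gives Part~(1), because the Gaussian density is everywhere positive.

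\begin{thm}\label{thm:1}
For every $M\ge2$, the non-injective matrices in $\bbC^{(4M-5)\times M}$ form a set with nonempty interior.
\end{thm}

The second one is a quantitative form of Part~(2).

\begin{thm}\label{thm:2}
There is an absolute constant $C$ such that $p_M\le C/M$ for all $M\ge2$.
\end{thm}

\begin{rmk}
To our knowledge, \cite{Li} contains the only earlier proof of Theorem~\ref{thm:2}, and we take our overall plan from it. One plants an approximate ambiguity in a random plane, compares the resulting law in $L^2$ with a Gaussian law of the same covariance, and corrects the approximate ambiguity to an exact one. What is new is the planted law, together with the calculations that it makes possible.

The law in \cite{Li} has a truncated density with a tuned radial weight. Its analysis needs a correlation inequality for cones with three separate terms, a bound for mixed kernels, a uniform fourth-order Taylor expansion, and separate local and tail integrals. Our law is a Gaussian mixture. Its kernel has an explicit upper bound (Lemma~\ref{lem:kernel}), which is accurate both near the origin and near the boundary and replaces all of these steps. In addition, our equations for an ambiguity are bilinear, and their linearization consists of Gaussian quadratic forms. The correction step therefore takes two short lemmas, and the same two lemmas prove Theorem~\ref{thm:1}. No result of \cite{Li} is used in the proofs.
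\end{rmk}

\subsection*{Declaration of AI usage}
The proofs and the text of this paper were produced by an AI system.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

From now on $N=4M-5$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_\sfF$ for the Frobenius norm, and $C$ for absolute constants whose value may change.

For $A\in\bbC^{N\times M}$, define a real-bilinear map $F_A\colon\bbC^M\times\bbC^M\to\bbR^N$ by
\[
 F_A(u,v)_j=\im\bigl(\overline{(Au)_j}\,(Av)_j\bigr).
\]
Polarization gives $|A(u-\ii v)|^2-|A(u+\ii v)|^2=4F_A(u,v)$ entrywise. Hence
\begin{equation}\label{eq:criterion}
 \text{$A$ is not injective if $F_A(u,v)=0$ for some $\bbC$-linearly independent $u,v$.}
\end{equation}
In particular, a matrix $A_0$ whose first two columns are real is not injective, since $F_{A_0}(e_1,e_2)=0$. We show that this ambiguity usually survives a small perturbation of $A_0$.

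Write the rows of $A_0$ as $(g_j,h_j,w_j^\sfT)$, with $g_j,h_j\in\bbR$ and $w_j\in\bbC^{M-2}$. For
\[
 \theta=(\alpha,\beta,\gamma,z,z')\in\bbR^3\times\bbC^{M-2}\times\bbC^{M-2}\cong\bbR^{N},
\]
let $u_\theta=(0,\ii\alpha,z)$ and $v_\theta=(\ii\beta,\ii\gamma,z')$, regarded as vectors in $\bbC^M$. Note that $\|u_\theta\|^2+\|v_\theta\|^2=\|\theta\|^2$. By bilinearity,
\begin{equation}\label{eq:expand}
 F_{A_0}(e_1+u_\theta,e_2+v_\theta)=J\theta+F_{A_0}(u_\theta,v_\theta),
\end{equation}
where $J$ is the real $N\times N$ matrix given by
\begin{equation}\label{eq:J}
 (J\theta)_j=\beta g_j^2+\gamma g_jh_j-\alpha h_j^2+g_j\im(w_j^\sfT z')-h_j\im(w_j^\sfT z).
\end{equation}

\begin{lem}\label{lem:stable}
Let $R\ge14$. Suppose that $\|A_0\|\le R$ and that $J$ is invertible with $\|J^{-1}\|\le R$. Then no matrix $A$ with $\|A-A_0\|\le R^{-6}$ is injective.
\end{lem}

\begin{proof}
For $\|\theta\|\le R^{-3}$, the vectors $u=e_1+u_\theta$ and $v=e_2+v_\theta$ are linearly independent and have norm at most $3/2$. By \eqref{eq:expand},
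\begin{align*}
 \|F_A(u,v)-J\theta\|
 &\le\|A-A_0\|\,(\|A\|+\|A_0\|)\,\|u\|\|v\|+\|A_0\|^2\|u_\theta\|\|v_\theta\|\\
 &\le7R^{-5}+\tfrac12R^{-4}\le R^{-4}.
\end{align*}
So the continuous map $\theta\mapsto\theta-J^{-1}F_A(e_1+u_\theta,e_2+v_\theta)$ sends the closed ball of radius $R^{-3}$ into itself. Brouwer's theorem gives a fixed point. There $F_A(u,v)=0$, and \eqref{eq:criterion} applies.
\end{proof}

We now take $A_0$ at random. The variance $3/4$ below is chosen for use in Section~\ref{sec:2}.

\begin{lem}\label{lem:inverse}
Let $g_j,h_j\sim\mathcal N(0,\frac34)$ and let $w_j$ be standard complex Gaussian vectors, all independent. Then $J$ is almost surely invertible, and
\[
 \bbP(\|J^{-1}\|>R)\le CN^{5/4}R^{-1/2}\qquad\text{for all }R>0.
\]
\end{lem}

\begin{proof}
Fix a unit vector $\theta$. After normalizing $g_j,h_j,\re w_j,\im w_j$, we can write \eqref{eq:J} as $\xi^\sfT S\xi$, with $\xi$ a standard real Gaussian vector and $S$ symmetric. The coordinates of $\theta$ multiply distinct monomials, and so
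\[
 \|S\|_\sfF^2=\tfrac9{16}\bigl(\alpha^2+\beta^2+\tfrac12\gamma^2\bigr)+\tfrac3{16}\bigl(\|z\|^2+\|z'\|^2\bigr)\ge\tfrac3{16}.
\]
Every monomial contains $g_j$ or $h_j$, so $S$ has rank at most four. It therefore has an eigenvalue $\lambda$ with $|\lambda|\ge1/5$. For any real $y$, the set $\{x\in\bbR:|\lambda x^2+y|\le t\}$ has length at most $C\sqrt t$. Diagonalizing $S$ and conditioning on the other Gaussian coordinates, we obtain
\begin{equation}\label{eq:smallball}
 \bbP\bigl(|(J\theta)_j|\le t\bigr)\le C\sqrt t\qquad(t>0).
\end{equation}

We conclude with the standard row-distance argument (compare \cite{RV} and \cite[Lemma~3.7]{Li}). Let $d_j$ be the distance from row $j$ of $J$ to the span of the other rows. The rows are independent. Condition on the other rows and apply \eqref{eq:smallball} to a unit vector orthogonal to them; this gives $\bbP(d_j\le t)\le C\sqrt t$. Thus $J$ is almost surely invertible. Column $j$ of $J^{-1}$ has norm $1/d_j$, so $\|J^{-1}\|\le\sqrt N/\min_jd_j$. A union bound with $t=\sqrt N/R$ finishes the proof.
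\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:inverse}, there is an $A_0$ for which $J$ is invertible. Apply Lemma~\ref{lem:stable} with $R=\max(14,\|A_0\|,\|J^{-1}\|)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

Since $p_M\le1$, we may assume that $M$ exceeds a large absolute constant. Let $\cE\subset\bbC^{N\times M}$ be the set of injective matrices. It is a Borel set, because its complement is a projection of the $\sigma$-compact set $\{(A,x,y):|Ax|=|Ay|,\ xx^*\ne yy^*\}$. Directly from the definition,
\begin{equation}\label{eq:invariance}
 A\in\cE\iff DAW\in\cE\qquad\text{for $D$ invertible and diagonal, and $W$ invertible.}
\end{equation}
We denote the rows of $A$ by $a_1^*,\dots,a_N^*$, and the centered circular complex Gaussian law with covariance $\Sigma$ by $\CN(\Sigma)$. Under $\bbP_0$ the $a_j$ are independent with law $\CN(I_M)$, so that $p_M=\bbP_0(\cE)$.

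\subsection{Two Gaussian mixtures}

Throughout, $\phi,\psi,\phi_1,\dots,\phi_N$ are independent uniform angles. Put
\[
 \sigma=1-M^{-70},\qquad c_\phi=(\cos\phi,\sin\phi)^\sfT,\qquad B_\phi=\tfrac32c_\phi c_\phi^\sfT-I_2 .
\]
The matrix $B_\phi$ has eigenvalues $\frac12$ and $-1$, and its mean is $-\frac14I_2$. Set $B^\sfp_\phi=B_\phi$ and $B^\sfr_\phi=-\frac14I_2$. Let $U\in\bbC^{M\times2}$ be a uniformly random matrix with orthonormal columns, independent of the angles.

For $k\in\{\sfp,\sfr\}$, let $\bbP_k$ be the law of $A$ when, given $U$ and the angles, the $a_j$ are independent and
\[
 a_j\sim\CN\bigl(I_M+\sigma UB^k_{\phi_j}U^*\bigr).
\]
We call $\bbP_\sfp$ the \emph{planted law} and $\bbP_\sfr$ the \emph{reference law}, and we write $L_k=d\bbP_k/d\bbP_0$. A sample from $\bbP_\sfr$ is a sample from $\bbP_0$ multiplied on the right by the independent invertible matrix $(I_M-\frac\sigma4UU^*)^{1/2}$. Therefore \eqref{eq:invariance} gives
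\[
 \bbP_\sfr(\cE)=p_M .
\]
The theorem follows from two estimates.

\begin{ppn}\label{prop:plant}
$\bbP_\sfp(\cE)\le CM^{-5/4}$.
\end{ppn}

\begin{ppn}\label{prop:L2}
$\bbE_0(L_\sfp-L_\sfr)^2\le CM^{-1}$.
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By the inequality $xy\le(x^2+y^2)/2$,
\[
 p_M-\bbP_\sfp(\cE)=\bbE_0\bigl[\mathbf 1_\cE\,(L_\sfr-L_\sfp)\bigr]
 \le\tfrac12p_M+\tfrac12\bbE_0(L_\sfp-L_\sfr)^2 .
\]
Hence $p_M\le2\bbP_\sfp(\cE)+\bbE_0(L_\sfp-L_\sfr)^2\le C/M$.
\end{proof}

\subsection{A determinant inequality}

The second moments of $L_\sfp$ and $L_\sfr$ will be expressed through the kernels
\[
 \rho_{k\ell}(K)=\bbE_{\phi,\psi}\det\bigl(I-B^k_\phi KB^\ell_\psi K^*\bigr)^{-1},
 \qquad K\in\bbC^{2\times2},\quad\|K\|<1 .
\]
We first average over one angle.

\begin{lem}\label{lem:circle}
Let $H$ be a Hermitian $2\times2$ matrix with $\|H\|<1$. Then $\det(I-B_\phi H)>0$ for all $\phi$, and
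\[
 \bbE_\phi\det(I-B_\phi H)^{-1}\le\bigl[\det(I+H)\det(I-\tfrac12H)\bigr]^{-1/2}.
\]
\end{lem}

\begin{proof}
The matrix $I-B_\phi H=(I+H)-\frac32c_\phi c_\phi^\sfT H$ is a rank-one perturbation of $I+H$. Hence
\[
 \det(I-B_\phi H)=\det(I+H)\;c_\phi^\sfT Xc_\phi,
 \qquad X=I-\tfrac32H(I+H)^{-1}=(I-\tfrac12H)(I+H)^{-1}.
\]
Here $X$ is Hermitian and positive definite. Since $c_\phi$ is real, $c_\phi^\sfT Xc_\phi=c_\phi^\sfT(\re X)c_\phi$, where the real part is taken entrywise. Computing the area of the ellipse $\{y\in\bbR^2:y^\sfT(\re X)y\le1\}$ in polar coordinates gives
\[
 \bbE_\phi(c_\phi^\sfT Xc_\phi)^{-1}=\det(\re X)^{-1/2}.
\]
The lemma follows because $\det(\re X)=\det X+(\im X_{12})^2\ge\det X$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\|K\|<1$, let $x_1,x_2$ be the eigenvalues of $P=K^*K$, and put
\[
 q(x)=(1-x)\bigl(1+\tfrac x2\bigr)^2\bigl(1-\tfrac x4\bigr),\qquad
 \bar\rho(K)=\bigl[q(x_1)q(x_2)\bigr]^{-1/4}.
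\]
Then
\[
 \rho_{\sfp\sfp}(K)\le\bar\rho(K)
 \qquad\text{and}\qquad
 \rho_{\sfr\sfp}(K)\ge\rho_{\sfr\sfr}(K)=\det\bigl(I-\tfrac1{16}P\bigr)^{-1}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:circle} with $H=KB_\psi K^*$, and use $\det(I+tKB_\psi K^*)=\det(I+tB_\psi P)$. Then apply Cauchy--Schwarz, and then Lemma~\ref{lem:circle} again, with $H=-P$ and with $H=\frac12P$:
\begin{align*}
 \rho_{\sfp\sfp}(K)
 &\le\bbE_\psi\bigl[\det(I+B_\psi P)\det(I-\tfrac12B_\psi P)\bigr]^{-1/2}\\
 &\le\bigl[\bbE_\psi\det(I+B_\psi P)^{-1}\bigr]^{1/2}\,
      \bigl[\bbE_\psi\det(I-\tfrac12B_\psi P)^{-1}\bigr]^{1/2}\\
 &\le\bigl[\det(I-P)\det(I+\tfrac12P)\bigr]^{-1/4}\,
      \bigl[\det(I+\tfrac12P)\det(I-\tfrac14P)\bigr]^{-1/4}=\bar\rho(K).
\end{align*}
The formula for $\rho_{\sfr\sfr}$ is immediate from the definition. Finally, Jensen's inequality gives
\[
 \rho_{\sfr\sfp}(K)^{-1}\le\bbE_\psi\det(I+\tfrac14B_\psi P)
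 =1-\tfrac1{16}\tr P-\tfrac1{32}\det P\le\det(I-\tfrac1{16}P).\qedhere
\]
\end{proof}

\begin{rmk}
Two circle averages joined by Cauchy--Schwarz also appear in the proof of \cite[Lemma~3.3]{Li}, where they bound one of the three terms. That bound corresponds to replacing the eigenvalue $\frac12$ of $B_\phi$ by $0$. It gives $q(x)=1-x$, which is just too weak when $N$ is close to $4M$. With the eigenvalue $\frac12$, the same short calculation produces the extra factor $(1+\frac x2)^2(1-\frac x4)$, and this provides the strict gain that is needed.
\end{rmk}

\subsection{The second moment}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
For a Hermitian $M\times M$ matrix $S$ with $\|S\|<1$, the density of $\CN(I+S)$ with respect to $\CN(I)$ is
\[
 f_S(a)=\det(I+S)^{-1}\exp\bigl(a^*a-a^*(I+S)^{-1}a\bigr).
\]
If $T$ is another such matrix, then $Y=(I+S)^{-1}+(I+T)^{-1}-I$ is positive definite and $(I+S)Y(I+T)=I-ST$. Gaussian integration gives
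\[
 \int f_Sf_T\,d\CN(I)=\bigl[\det(I+S)\det Y\det(I+T)\bigr]^{-1}=\det(I-ST)^{-1}.
\]
This identity is a familiar tool for spiked covariance models; see \cite{CMW,PWBM} for its use in the real case.

Let $V$ be an independent copy of $U$, and put $K=\sigma U^*V$. For $S=\sigma UB^k_\phi U^*$ and $T=\sigma VB^\ell_\psi V^*$ we have $\det(I_M-ST)=\det(I_2-B^k_\phi KB^\ell_\psi K^*)$. The rows are independent given $U$, so $\bbE_0[L_kL_\ell]=\bbE\,\rho_{k\ell}(K)^N$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:chi}
 \bbE_0(L_\sfp-L_\sfr)^2=\bbE\bigl[\rho_{\sfp\sfp}^N-2\rho_{\sfr\sfp}^N+\rho_{\sfr\sfr}^N\bigr]
 \le\bbE\bigl[\bar\rho^{\,N}-\rho_{\sfr\sfr}^N\bigr].
\end{equation}

\smallskip
\emph{A pointwise bound.}
Let $\lambda_1,\lambda_2\in[0,1]$ be the squared singular values of $U^*V$, so that $x_m=\sigma^2\lambda_m$. Put
\[
 \tau=\lambda_1+\lambda_2,\qquad\Delta=(1-\lambda_1)(1-\lambda_2).
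\]
For $0\le x\le1$ we have
\begin{align}
 q(x)\bigl(1-\tfrac x{16}\bigr)^{-4}&\ge q(x)\bigl(1+\tfrac x4\bigr)\ge(1-x^2)\bigl(1-\tfrac{x^2}{16}\bigr)\ge(1-x^2)^2,\label{eq:q1}\\
 q(x)&\ge(1-x)\bigl(1+\tfrac x2\bigr)\ge(1-x)e^{x/3}.\label{eq:q2}
\end{align}
By \eqref{eq:q1} and Bernoulli's inequality,
\begin{equation}\label{eq:ratio}
 (\rho_{\sfr\sfr}/\bar\rho)^N\ge\bigl[(1-x_1^2)(1-x_2^2)\bigr]^{N/2}\ge1-N\tau^2 .
\end{equation}
Next, $1-x_m$ has two lower bounds. It is at least $1-\lambda_m$, and by concavity of the logarithm it is at least $(1-\sigma^2)^{\lambda_m}\ge M^{-70\lambda_m}$. We use \eqref{eq:q2} and $N/4\le(M-4)+3$, applying the first bound to $M-4$ powers of $1-x_m$ and the second to the other three. For large $M$ this gives
\begin{equation}\label{eq:global}
 \bar\rho^{\,N}\le\Delta^{4-M}\exp\Bigl(210\,\tau\log M-\frac{\sigma^2N\tau}{12}\Bigr)\le\Delta^{4-M}e^{-M\tau/4}.
\end{equation}
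Together, \eqref{eq:ratio} and \eqref{eq:global} yield
\begin{equation}\label{eq:pointwise}
 \bar\rho^{\,N}-\rho_{\sfr\sfr}^N\le N\tau^2\Delta^{4-M}e^{-M\tau/4}\le\frac CM\,\Delta^{4-M}e^{-M\tau/5}.
\end{equation}

\smallskip
\emph{Averaging over the frames.}
We use the classical factorization of $\Delta$ into beta variables. Let $v_1,v_2$ be the columns of $V$. Let $1-s$ be the squared distance from $v_1$ to the column space of $U$, and let $1-t$ be the squared distance from $v_2$ to $\operatorname{span}(U,v_1)$. The number $\Delta=\det(I-V^*UU^*V)$ is the Gram determinant of the four columns of $U$ and $V$. Hence
\[
 \Delta=(1-s)(1-t),\qquad\tau\ge1-\Delta\ge\tfrac12(s+t).
\]
The projection of a uniform unit vector of $\bbC^n$ onto a fixed two-dimensional subspace has squared norm distributed as $\operatorname{Beta}(2,n-2)$. This applies to $s$ with $n=M$. Given $U$ and $v_1$, it applies to $t$ with $n=M-1$, because $v_2$ is a uniform unit vector in $v_1^\perp$ and $\operatorname{span}(U,v_1)\cap v_1^\perp$ has dimension two. So $(s,t)$ has density
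\[
 (M-1)(M-2)^2(M-3)\,st\,(1-s)^{M-3}(1-t)^{M-4}\le M^4st\,\Delta^{M-4}
\]
on $(0,1)^2$. It follows that
\[
 \bbE\bigl[\Delta^{4-M}e^{-M\tau/5}\bigr]\le M^4\Bigl(\int_0^\infty se^{-Ms/10}\,ds\Bigr)^2=10^4 .
\]
With \eqref{eq:chi} and \eqref{eq:pointwise}, this proves the proposition.
\end{proof}

\subsection{Failure of injectivity under the planted law}

\begin{proof}[Proof of Proposition~\ref{prop:plant}]
Multiplying $A$ on the right by a unitary matrix, we may assume by \eqref{eq:invariance} that $U=(e_1,e_2)$. Take three independent matrices: $A_0$ as in Lemma~\ref{lem:inverse}, a diagonal matrix $D$ of independent uniform phases $e^{\ii\omega_j}$, and a matrix $G$ with law $\bbP_0$.

In polar coordinates $(g_j,h_j)=r_jc_{\phi_j}^\sfT$, where $\phi_j$ is uniform and $r_j^2$ is an independent exponential variable of mean $\frac32$. Thus $e^{\ii\omega_j}r_j$ has law $\CN(\frac32)$, while $e^{\ii\omega_j}w_j$ has law $\CN(I_{M-2})$ and is independent of $(\omega_j,r_j,\phi_j)$. Given the angles $\phi_j$, the rows of $DA_0$ are therefore independent circular Gaussian vectors with the real covariance matrices
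\[
 \tfrac32c_{\phi_j}c_{\phi_j}^\sfT\oplus I_{M-2}=I_M+UB_{\phi_j}U^* .
\]
Consequently $\sqrt\sigma\,DA_0+\sqrt{1-\sigma}\,G$ has the planted law given $U$. By \eqref{eq:invariance}, this matrix is injective exactly when $A_0+Z$ is, where
\[
 Z=\sqrt{(1-\sigma)/\sigma}\;D^{-1}G .
\]
We have $\bbE\|A_0\|_\sfF^2\le4M^2$ and $\bbE\|Z\|_\sfF^2\le8M^{-68}$. Apply Lemma~\ref{lem:stable} with $R=M^5$, and then Lemma~\ref{lem:inverse} and Markov's inequality:
\begin{align*}
 \bbP_\sfp(\cE)&\le\bbP(\|J^{-1}\|>M^5)+\bbP(\|A_0\|>M^5)+\bbP(\|Z\|>M^{-30})\\
 &\le CM^{-5/4}+4M^{-8}+8M^{-8}.\qedhere
\end{align*}
\end{proof}

\end{document}
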